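\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\unif}{\stackrel{\scriptscriptstyle ?}{=}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\Ass}{\mathcal{A}}
\newcommand{\Pow}{\mathcal{P}}

\begin{document}

\title[Words are all you need]{Words are all you need: A Short Undecidability
Proof for Associative Second-order Ground Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \emph{associative second-order ground unification (ASOGU)}, equations contain
(i) a single function variable, (ii) no first-order variables, and (iii) an
associative binary symbol. Cerna and Parsert showed that the problem is
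undecidable, using Hilbert's 10th problem. We prove this with three explicit
equations that express the Post correspondence problem. The proof uses no number
theory and lowers the arity of the function variable from nine to four. It covers
every signature except the smallest, which has only the associative symbol and one
constant. For that signature Hilbert's 10th problem cannot be avoided, and we give
a reduction from it consisting of three rules. This second reduction holds over
every signature, and also modulo \emph{power associativity}.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Unification asks whether two expressions can be made equal by instantiating their
variables. In the second-order case a variable may stand for a function, whose
instance can copy, reorder, or discard its arguments. Problems with one unknown
function and no other variables arise in program synthesis, where the function is
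specified by its behavior on concrete inputs~\cite{GPS17}.

In this paper, we give a short proof of the theorem of Cerna and
Parsert~\cite[Theorem~4.12]{CP26} that such problems are undecidable when a binary
symbol $g$ is associative. We read $g$ as concatenation. An instance of the
function variable $F$ is then a word, and applying $F$ to arguments replaces
letters of that word by other words.

Huet~\cite{Hue73} and Lucchesi~\cite{Luc72} proved third-order unification
undecidable, and Goldfarb~\cite{Gol81} did the same for second-order unification.
Huet starts from the Post correspondence problem (PCP) and Goldfarb from Hilbert's
10th problem (see~\cite{SF20} for a recent account of both). Later work showed that
undecidability survives each of the following restrictions:
\begin{itemize}
\item a bounded number of function variables~\cite{Far91},
\item a single function variable, in the presence of first-order
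  variables~\cite{GJV98,LV00},
\item a single function variable and no first-order variables, modulo
  associativity~\cite{CP26}.
\end{itemize}
The only earlier proof of the last result that we know of is the original one. It
defines two counting functions, the multiplier and the counter, relates them by
induction on terms, and derives a unification condition. It then partitions the
monomials of a polynomial, translates the polynomial into terms by a recursion with
six cases, and verifies the translation by induction on the degree. This suggests
a question:
\begin{quote}
How much arithmetic does the undecidability of ASOGU require?
\end{quote}
The answer depends on the signature. Our contributions are the following:
\begin{itemize}
\item If the signature has any symbol besides $g$ and a constant $a$, no
  arithmetic is required: three equations express PCP (Lemma~\ref{lem:pcp}).
\item Over every signature, including $\{g,a\}$, three rules turn a polynomial
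  into an equation (Lemma~\ref{lem:poly}). This lemma is independent of the first
  and yields the whole theorem of~\cite{CP26}, with one equation, one constant,
  arity nine, and power associativity. It needs none of the machinery listed
  above.
\end{itemize}

To illustrate the first encoding, write $st$ for $g(s,t)$ and take the PCP instance
with pairs $(ab,a)$ and $(b,bb)$. It becomes
\[
  a\,F(a,a)\unif F(a,a)\,a,\qquad
  b\,F(b,b)\unif F(b,b)\,b,\qquad
  F(ab,b)\unif F(a,bb).
\]
The substitution $\{F\mapsto\lambda x_1,x_2.\,x_1x_2\}$ is a unifier, and it records
the solution $ab\cdot b=a\cdot bb$. The last equation alone would also be solved by
any constant function. However, the first equation tolerates no constant other than
$a$ in the instance of $F$, and the second none other than $b$. Together they leave
only sequences of bound variables.

Both encodings build on earlier ideas. Applying one function variable to the two
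lists of a PCP instance is Huet's idea~\cite{Hue73}. He represents words by
composing functions, which makes the variable third-order, and he excludes trivial
solutions by means of $\lambda$-bound letters and a second variable. We replace
these devices by associativity and two commutation equations. The use of
commutation to force a power of a letter is standard for word
equations~\cite{Lot83}. In the second encoding we follow Cerna and Parsert in
representing an unknown by the number of occurrences of a bound variable, and a
polynomial by a difference between the two sides. The simplification is that these
differences form an ideal containing~$1$, so polynomials need not be decomposed.

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and states the two undecidable
  problems we start from.
\item Section~\ref{sec:words} defines the word of a term.
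\item Section~\ref{sec:undec} gives the two reductions and the main result
  (Theorem~\ref{thm:main}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
Throughout, $\Sigma$ is a finite signature containing a binary symbol $g$ and a
constant~$a$, and $F$ is a function variable of arity $n\geq1$. We write $st$ for
$g(s,t)$, and products without brackets associate to the left. A
\emph{substitution} has the form
$\sigma=\{F\mapsto\lambda x_1,\ldots,x_n.\,s\}$, where the \emph{body} $s$ is a term
built from $\Sigma$ and $x_1,\ldots,x_n$. It acts on terms built from $\Sigma$ and
$F$ by
\[
  f(t_1,\ldots,t_k)\sigma=f(t_1\sigma,\ldots,t_k\sigma)\quad(f\in\Sigma),\qquad
  F(t_1,\ldots,t_n)\sigma=s[t_1\sigma,\ldots,t_n\sigma],
\]
where the last term is $s$ with each $x_i$ replaced by $t_i\sigma$.

An \emph{equation} $\ell\unif r$ consists of two terms built from $\Sigma$ and $F$,
both containing~$F$. Given a set $E$ of identities, $\sigma$ is a \emph{unifier
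modulo $E$} of a set of equations if $\ell\sigma=r\sigma$ follows from $E$ for each
equation $\ell\unif r$ in the set. The problem \emph{$n$-ASOGU} asks whether a given
finite set of equations has a unifier modulo $\Ass=\{x(yz)=(xy)z\}$.

\emph{Power associativity} has its usual meaning: it is the set $\Pow$ of
identities that equate any two bracketings of $x^k$, for each $k\geq1$. These all
follow from $\Ass$.\footnote{In~\cite{CP26}, power associativity is described by
the case $k=3$, that is, $x(xx)=(xx)x$. The proof of Lemma~4.11 there identifies
all bracketings of a power of $a$, so it uses all of $\Pow$, as ours does. The case
$k=3$ alone is weaker: it applies nowhere in $(aa)(aa)$, and so does not equate
this term with $a(a(aa))$. We make no claim about that weaker theory.}

For words $w,z_1,\ldots,z_n$, we write $w(z_1,\ldots,z_n)$ for the result of
replacing each letter $x_i$ of $w$ by $z_i$ and keeping all other letters. A
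\emph{PCP instance} is a list of pairs $(u_1,v_1),\ldots,(u_n,v_n)$ of non-empty
words over $\{a,b\}$. A \emph{solution} is a non-empty word $w$ over
$\{x_1,\ldots,x_n\}$ such that $w(u_1,\ldots,u_n)=w(v_1,\ldots,v_n)$.

Each of our reductions uses one of the following theorems.

\begin{theorem}[Post~\cite{Pos46}; four pairs: Halava and Salo~\cite{HS26}]
\label{thm:post}
For some fixed $n$, it is undecidable whether a PCP instance with $n$ pairs has a
solution. One can take $n=4$.
\end{theorem}

Only the value $4$ depends on the recent preprint~\cite{HS26}. The textbook
reduction~\cite[Section~5.2]{Sip13}, applied to a fixed universal machine, already
gives a fixed number of pairs of non-empty words, whose letters can be coded by
binary words of equal length.

\begin{theorem}[Davis, Putnam, Robinson, and Matiyasevich~\cite{Mat93}]
\label{thm:hilbert}
For some fixed $n$, it is undecidable whether a polynomial
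$p\in\mathbb{Z}[X_1,\ldots,X_n]$ has a zero in $\mathbb{N}^n$, where
$0\in\mathbb{N}$. One can take $n=9$ \textup{(}Matiyasevich,
see~\cite{Jon82}\textup{)}.
\end{theorem}

\section{Terms and Words}\label{sec:words}
In this section, we describe what remains of a term when its brackets are
forgotten.

\begin{definition}[Word of a term]\label{def:word}
For a term $t$ without $F$, the non-empty word $\word(t)$ is defined as follows:
\begin{itemize}
\item if $t=g(t',t'')$, it is the concatenation $\word(t')\word(t'')$;
\item otherwise, it is a single letter, the symbol or variable at the root of $t$.
\end{itemize}
The \emph{word of a substitution} is the word of its body.
\end{definition}

For instance, the word of $g(g(x_1,a),g(f(x_2),x_1))$ is $x_1afx_1$.

\begin{observation}\label{obs:word}
Terms that are equal modulo $\Ass$ have the same word. Moreover, if $\sigma$ has
word $w$, then
\[
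  \word\bigl(F(t_1,\ldots,t_n)\sigma\bigr)
  =w\bigl(\word(t_1\sigma),\ldots,\word(t_n\sigma)\bigr).
\]
\end{observation}
\begin{proof}
The two sides of an instance of $x(yz)=(xy)z$ have the same word, and replacing a
subterm by one with the same word preserves the word of the whole term. This proves
the first claim. The second follows by induction on the body $s$ of $\sigma$. If
$s=g(s',s'')$, each side is the concatenation of the corresponding sides for $s'$
and $s''$. If $s=x_i$, both sides are $\word(t_i\sigma)$. Otherwise both are the
root symbol of~$s$.
\end{proof}

\section{Undecidability of ASOGU}\label{sec:undec}
We begin with the case where $\Sigma$ contains a symbol $b$ other than $g$ and $a$.
If $b$ is not a constant, then within a term we let $b$ abbreviate
$b(a,\ldots,a)$. In either case, each non-empty word $u$ over $\{a,b\}$ can be read
as a term whose word is $u$.

\begin{lemma}[Three Equations]\label{lem:pcp}
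A PCP instance $(u_1,v_1),\ldots,(u_n,v_n)$ has a solution if and only if the
equations
\begin{align}
  a\,F(a,\ldots,a)&\unif F(a,\ldots,a)\,a,\label{eq:a}\\
  b\,F(b,\ldots,b)&\unif F(b,\ldots,b)\,b,\label{eq:b}\\
  F(u_1,\ldots,u_n)&\unif F(v_1,\ldots,v_n)\label{eq:uv}
\end{align}
have a unifier modulo $\Ass$.
\end{lemma}
\begin{proof}
$\Longrightarrow$: Take a solution $w$ as the body. The two sides of each equation
become bracketings of the same word, namely $a^{|w|+1}$, $b^{|w|+1}$, and
$w(u_1,\ldots,u_n)$, respectively.

$\Longleftarrow$: Let $w$ be the word of a unifier. By Observation~\ref{obs:word}
and~\eqref{eq:a}, the word $z=w(a,\ldots,a)$ satisfies $az=za$. Comparing letters
from left to right shows that $z$ is a power of $a$. Thus no symbol of $\Sigma$
other than $a$ occurs in $w$. Likewise, by~\eqref{eq:b}, no symbol of $\Sigma$ other
than $b$ occurs in $w$. Hence $w$ is a non-empty word over $\{x_1,\ldots,x_n\}$, and
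by~\eqref{eq:uv} it is a solution.
\end{proof}

Together with Theorem~\ref{thm:post}, this already shows that ASOGU is undecidable.
The next reduction also covers the signature $\{g,a\}$ and power associativity, so
we no longer assume a third symbol.

Given a substitution $\sigma$, let $h_i$ be the number of occurrences of $x_i$ in
its word, and let $c$ be the number of remaining letters, that is, those from
$\Sigma$. Write $|t|_\sigma$ for the length of $\word(t\sigma)$. By
Definition~\ref{def:word} and Observation~\ref{obs:word},
\begin{equation}\label{eq:len}
  |a|_\sigma=1,\qquad |t\,t'|_\sigma=|t|_\sigma+|t'|_\sigma,\qquad
  |F(t_1,\ldots,t_n)|_\sigma=c+\sum_{i=1}^n h_i\,|t_i|_\sigma .
\end{equation}

\begin{lemma}[Three Rules]\label{lem:poly}
From $p\in\mathbb{Z}[X_1,\ldots,X_n]$ one can compute an equation, built from $g$,
$a$, and $F$, that has a unifier modulo $\Ass$ if and only if $p$ has a zero in
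$\mathbb{N}^n$. The same holds modulo $\Pow$.
\end{lemma}
\begin{proof}
Say that $\ell\unif r$ \emph{represents} $p$ if
$|\ell|_\sigma-|r|_\sigma=p(h_1,\ldots,h_n)$ for every $\sigma$. Let
$e=F(a,\ldots,a)$, and let $F_i(t)$ be $e$ with its $i$-th argument replaced by $t$.
If $\ell\unif r$ represents $p$ and $\ell'\unif r'$ represents $p'$, then
by~\eqref{eq:len},
\begin{align*}
  e\,a&\unif e &&\text{represents } 1,\\
  \ell\,r'&\unif r\,\ell' &&\text{represents } p-p',\\
  F_i(\ell)&\unif F_i(r) &&\text{represents } X_i\cdot p.
\end{align*}
The first and third rules give all monomials. The second gives their integer
combinations, since $0=1-1$ and $p+p'=p-(0-p')$. Thus, for every $p$, we can compute
an equation $\ell\unif r$ over $g$, $a$, and $F$ that represents it.

$\Longrightarrow$: If $\sigma$ is a unifier modulo $\Ass$ or $\Pow$, then
$|\ell|_\sigma=|r|_\sigma$ by Observation~\ref{obs:word}, so $p(h_1,\ldots,h_n)=0$.

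$\Longleftarrow$: If $p(h_1,\ldots,h_n)=0$, let $\sigma$ have the body
$a\,x_1^{h_1}\cdots x_n^{h_n}$. Then $\ell\sigma$ and $r\sigma$ contain only $g$ and
$a$, and $|\ell|_\sigma=|r|_\sigma$. They are therefore bracketings of the same power
of $a$, and so are equal modulo $\Pow$ and modulo $\Ass$.
\end{proof}

The main result follows.

\begin{theorem}\label{thm:main}
For every finite signature $\Sigma\supseteq\{g,a\}$ there is an $n\geq1$ such that
$n$-ASOGU is undecidable, even for a single equation. More precisely:
\begin{enumerate}
\item[(i)] any $n\geq9$ will do, and this remains true with $\Pow$ in place of
  $\Ass$;
\item[(ii)] if $\Sigma\neq\{g,a\}$, then any $n\geq4$ will do.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems~\ref{thm:post} and~\ref{thm:hilbert} extend to all larger $n$, by repeating
a pair or adding an unused unknown. Part~(i) now follows from Lemma~\ref{lem:poly},
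and part~(ii), for three equations, from Lemma~\ref{lem:pcp}.

To obtain a single equation in~(ii), equate the product of the left sides of
\eqref{eq:a}--\eqref{eq:uv} with the product of the right sides. A unifier of the
three equations unifies this one. Conversely, under a substitution with word $w$,
all four sides of \eqref{eq:a} and \eqref{eq:b} have words of length $|w|+1$. So if
the two products have the same word, then so do the two sides of each equation, and
the proof of Lemma~\ref{lem:pcp} uses nothing more.
\end{proof}

\begin{example}
For $p=X_1X_2-1$ we have $e=F(a,a)$, and the three rules give
\[
  F\bigl(F(a,ea),a\bigr)\,e\;\unif\;F\bigl(F(a,e),a\bigr)\,(ea).
\]
The zero $(1,1)$ corresponds to the body $ax_1x_2$, which turns both sides into
bracketings of $a^{11}$.
\end{example}

Cerna and Parsert left arities below nine open. Part~(ii) settles arities four to
eight whenever the signature has a third symbol.

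Finally, Hilbert's 10th problem cannot be removed from the case $\Sigma=\{g,a\}$.
There, two ground terms are equal modulo $\Ass$ exactly when their words have the
same length. By~\eqref{eq:len}, $|t|_\sigma$ is a polynomial $L_t$ in
$c,h_1,\ldots,h_n$ that can be computed from $t$, and the tuples
$(c,h_1,\ldots,h_n)$ that come from substitutions are exactly the non-zero ones.
Thus the equations $\ell_j\unif r_j$ have a unifier if and only if
\[
  \sum_j\bigl(L_{\ell_j}-L_{r_j}\bigr)^2+(c+h_1+\cdots+h_n-1-y)^2=0
\]
has a solution in natural numbers $c,h_1,\ldots,h_n,y$. Any undecidability proof for
this signature therefore also shows that Hilbert's 10th problem is undecidable.

\section{Conclusion and Future Work}\label{sec:concl}
We proved ASOGU undecidable by treating the instance of the function variable as a
word. With two letters available, two commutation equations restrict this word to
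bound variables, and a third equation states PCP. With one letter, only lengths
matter, and the differences of lengths include every integer polynomial. The
arguments above do not determine the least arity at which ASOGU becomes
undecidable. They also do not address the question, raised in~\cite{CP26}, of
whether the problem is decidable with no equational axioms at all.

\end{document}
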